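\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\newenvironment{proof}{\noindent{\sc Proof:}\ }{\hfill$\rule{2mm}{2mm}$\par\bigskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dlt}{\frac{dt}{t}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{\bf Dicritical foliations at a divisor and differential values of plane branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
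We determine all the foliations of $(\CC^2,0)$ that are dicritical at a given exceptional divisor. Up to terms of higher order, they are defined by the multiples of finitely many explicit $1$-forms. At the $j$th triple point of the dual graph of a branch with semigroup $\langle v_0,\ldots,v_g\rangle$, their orders are exactly the integers $\ell+kv_j$, where $k\geq1$ and $\ell$ is a differential value of the branch divisible by $\gcd(v_0,\ldots,v_{j-1})$. This extends a criterion of Corral, Hernandes and Hernandes to all $1$-forms and all divisors. Their forms, built from semiroots, suffice precisely when $j=1$, or when $j=2$ and the Zariski invariant is the second characteristic exponent.
\end{abstract}

\noindent 2020 AMS Classification: 32S65, 14H20, 32S10

\section{Introduction}

The purpose of this paper is to find all the foliations of $(\CC^2,0)$ that are dicritical at a prescribed exceptional divisor, and in particular at a triple point of the resolution dual graph of a plane branch.

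Foliations with prescribed dicritical components were constructed by Cano and Corral \cite{CC}. Our starting point is a more explicit construction, due to Corral, Hernandes and Hernandes \cite{CHH}. Let $\mathcal C_F$ be a branch with semigroup $\Gamma_F=\langle v_0,\ldots,v_g\rangle$, semiroots $F_0,\ldots,F_g$ and triple points $T_1,\ldots,T_g$. Put $e_j=\gcd(v_0,\ldots,v_j)$ and
\begin{equation}\label{wij}
\omega_{ij}=v_iF_i\,dF_j-v_jF_j\,dF_i,\qquad 0\leq i<j\leq g.
\end{equation}
Suppose that $H_1\neq0$ and $H_2\in\langle x,y\rangle$ have degree less than $v_0/e_j$ in $y$. By \cite[Theorem 3.7 and Corollary 3.8]{CHH}, the form $H_1\omega_{ij}+dH_2$ is dicritical at $T_j$ if and only if the intersection multiplicities satisfy $I(F,H_1)+v_i+v_j<I(F,H_2)$. This settles the question inside one family of $1$-forms and leaves open what happens outside it.

For a toric divisor, such as $T_1$, the full answer is well known: the weighted initial part of the form has to be a multiple of $\omega_{01}$. Cano, Corral and Senovilla-Sanz \cite{CCS} studied such forms in connection with the set $\Lambda_F$ of differential values of a branch with $g=1$. For arbitrary $g$, Fortuny Ayuso and Rib\'on \cite{FR} construct systems of $1$-forms generating $\Lambda_F$ whose members, apart from $dx$ and $dy$, are dicritical at triple points. The relation between $\Lambda_F$ and the differential values of the semiroots is the subject of \cite{AH,A}. These works build particular $1$-forms in order to compute $\Lambda_F$. We go in the opposite direction and show that $\Lambda_F$ governs the whole set of dicritical forms.

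Section 3 contains the main results. To any exceptional divisor $E$ we attach explicit $1$-forms $\Theta_1,\ldots,\Theta_N$, dicritical at $E$. Theorem \ref{expansion} gives a unique expansion of an arbitrary $1$-form, in which being dicritical at $E$ is one inequality between the orders of the coefficients. Theorem \ref{classification} then lists all the dicritical initial forms. For $E=T_j$ the outcome is the following (Theorem \ref{triple}). There is one form $\Theta_r$ for each minimal generator $\ell_r$ of $\Lambda_F\cap e_{j-1}\ZZ$ over $\langle v_0,\ldots,v_{j-1}\rangle$, and a nonzero $1$-form $\omega$ is dicritical at $T_j$ if and only if, for one of them,
$$\omega=H\Theta_r+\rho\qquad\mbox{with}\qquad \nu_{T_j}(H)+\ell_r+v_j<\nu_{T_j}(\rho).$$
Here $H$ is a function, $\rho$ is a $1$-form and $\nu_{T_j}$ is the order along the divisor. Moreover,
$$\{\nu_{T_j}(\omega);\ \omega\mbox{ dicritical at }T_j\}=(\Lambda_F\cap e_{j-1}\ZZ)+v_j\ZZ_{>0}.$$
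Thus the general answer involves the analytic type of the branch. The criterion of \cite{CHH}, without the bounds on the degrees, is Corollary \ref{old}.

In Section 4 we turn to analytic invariants. We express the numbers $\ell_r$ of an arbitrary divisor by differential values, and we extend the contact formula of \cite{CHH}. We prove that the forms (\ref{wij}) describe every foliation at the first triple point where it is dicritical, and that every $1$-form with value in $\Lambda_F\setminus\Gamma_F$ is dicritical at some triple point (Theorem \ref{first}). On the other hand, the forms (\ref{wij}) describe all the foliations dicritical at $T_j$ only if $j=1$, or if $j=2$ and the Zariski invariant is the second characteristic exponent (Proposition \ref{zariski}).

The computations are collected in Section 5, and several of their ingredients come from earlier work. Lagrange interpolation at the Puiseux roots was applied to logarithmic forms by de Abreu and Hernandes \cite{AH}, following Brian\c con, Maisonobe and Torrelli \cite{BMT}. Character sums equivalent to our $\sigma_a$ are evaluated in \cite{AH}. At a triple point, the basis in Lemma \ref{basis} is akin to the terminal families of \cite{FR}, whose algorithm obtains dicritical forms by combining the members of such a family multiplied by powers of a semiroot. The symmetry of the orders in that lemma is a divisorial counterpart of Pol's duality \cite{Pol} between differential values and logarithmic residues.

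\section{Notations}

The facts on branches and semiroots recalled here can be found in \cite{Hefez,Popescu,Zariski}. We write $\OO=\CC\{x,y\}$ and $\Omega^1=\OO dx+\OO dy$, and $U_m$ is the group of $m$th roots of unity. A nonzero $\omega\in\Omega^1$ defines a foliation $\mathcal F_\omega$, once the common factor of its coefficients is removed. For an arc $\psi:(\CC,0)\to(\CC^2,0)$, not necessarily injective, we say that $\omega$ has value $\ell$ on $\psi$ if $\psi^*\omega=(ct^\ell+\cdots)\dlt$ with $c\neq0$. The set of these values is denoted by $\Lambda_\psi$.

Let $\mathcal C_F$ be a singular branch with primitive parameterization
$$\varphi(t)=\Big(t^{\beta_0},\sum_{l\geq\beta_1}c_lt^l\Big)$$
and characteristic exponents $\beta_0<\cdots<\beta_g$. Put $e_j=\gcd(\beta_0,\ldots,\beta_j)$ and $n_j=e_{j-1}/e_j$. The semigroup $\Gamma_F$ is generated by
\begin{equation}\label{vj}
v_0=\beta_0,\qquad v_1=\beta_1,\qquad v_{j+1}=n_jv_j+\beta_{j+1}-\beta_j\quad(1\leq j<g).
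\end{equation}
It is symmetric, with conductor $I(F,F_y)-v_0+1=n_gv_g-\beta_g-v_0+1$. The semiroots are $F_0=x$ and, for $1\leq j\leq g$, the minimal polynomial $F_j$ of $\sum_{l<\beta_j}c_lx^{l/v_0}$. They satisfy $I(F,F_j)=v_j$. We write $\nu(\omega)$ for the value of $\omega$ on $\varphi$, which is $\infty$ if $\varphi^*\omega=0$, and $\Lambda_F=\Lambda_\varphi$.

By a {\bf divisor} we mean an irreducible component $E$ of the exceptional locus of a finite sequence of point blow-ups $\pi:M\to(\CC^2,0)$. We use its standard description by a Puiseux series with a free last coefficient (see \cite[Chapters 4 and 6]{FJ}). In suitable linear coordinates there are integers $1\leq n\leq\beta$ and a map
\begin{equation}\label{Phi}
\Phi(t,u)=\big(t^n,\ \phi(t)+ut^\beta\big),\qquad \phi(t)=\sum_{n\leq l<\beta}c_lt^l,
\end{equation}
such that, for generic $u$, the image of $\Phi(\cdot,u)$ is a curvette of $E$, meeting $E$ at a point that moves with $u$.

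Let $e$ be the greatest common divisor of $n$ and the exponents occurring in $\phi$, and let $N=n/e$. Let $\KK$ be the field of convergent Laurent series in $t^e$. It contains $x=t^n$. For $h\in\KK$ and $\zeta\in U_N$, we denote by $h_\zeta$ the result of replacing $t^e$ by $\zeta t^e$. We set
$$G=\prod_{\zeta\in U_N}(y-\phi_\zeta)\in\CC[x,y],\qquad b(1)=\beta,\qquad b(\zeta)=\ord_t(\phi-\phi_\zeta)<\beta\quad(\zeta\neq1),$$
and
\begin{equation}\label{sigma}
v=\sum_{\zeta\in U_N}b(\zeta),\qquad \sigma_a=\sum_{\zeta\in U_N}\zeta^{a/e}\,b(\zeta)\quad(a\in e\ZZ).
\end{equation}
For a function $H$ put $\overline H=H(t^n,\phi(t))$. Then $\overline{G_y}=\varepsilon t^{v-\beta}+\cdots$ with $\varepsilon\neq0$. The finite orders of the series $\overline H$, $H\in\OO$, form the semigroup $S=e\Gamma_G$. By the conductor formula and the symmetry of $\Gamma_G$, the integer $f=v-\beta-n$ is the largest multiple of $e$ outside $S$, and
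\begin{equation}\label{frob}
s\in S\iff f-s\notin S\qquad(s\in e\ZZ).
\end{equation}
This holds also for $N=1$, when $S=n\ZZ_{\geq0}$ and $f=-n$.

The $j$th triple point $T_j$ of the dual graph of $\mathcal C_F$ is identified with its divisor. For it we always take $n=v_0$, $\beta=\beta_j$ and $\phi=\sum_{l<\beta_j}c_lt^l$, so that
$$e=e_{j-1},\qquad G=F_j,\qquad v=v_j,\qquad S=S_j:=\langle v_0,\ldots,v_{j-1}\rangle .$$

For $0\neq H\in\OO$, the order in $t$ of $\Phi^*H\in\CC[u][[t]]$ is denoted by $\nu_E(H)$, and its term of lowest order by $\ini(H)$. For $0\neq\omega=Adx+Bdy$ we write
$$\Phi^*\omega=P(t,u)\dlt+Q(t,u)\,du,\qquad P=nt^n\Phi^*A+(t\phi'+\beta ut^\beta)\Phi^*B,\qquad Q=t^\beta\Phi^*B.$$
The {\bf order} of $\omega$ is $w=\nu_E(\omega)=\min\{\ord_tP,\ord_tQ\}\geq n$, and its {\bf initial form} is the part of order $w$:
\begin{equation}\label{initial}
\ini(\omega)=t^w\Big(p(u)\dlt+q(u)\,du\Big),\qquad p,q\in\CC[u].
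\end{equation}
We put $\nu_E(0)=\infty$. Clearly $\ini(H\omega)=\ini(H)\ini(\omega)$ and $\ini(G)=\varepsilon ut^v$.

Two observations will be used repeatedly. First, $\Phi(\alpha t,\alpha^{-\beta}u)=\Phi(t,u)$ for $\alpha\in U_e$, and $v\equiv\beta \pmod e$. Hence
\begin{equation}\label{sym}
\mbox{every monomial $t^mu^k$ of $P$ or of $uQ$ satisfies } m\equiv kv\pmod e.
\end{equation}
Second, if $\psi(t)=\Phi(t,u(t))$ with $u(t)\in\CC\{t\}$, then
\begin{equation}\label{arc}
\psi^*\omega=\big(P(t,u(t))+tu'(t)Q(t,u(t))\big)\dlt=\big(p(u(0))\,t^w+\cdots\big)\dlt .
\end{equation}
For $E=T_j$ this applies to $\psi=\varphi$, with $u(0)=c_{\beta_j}\neq0$.

A nonzero form $\omega$ is {\bf dicritical at $E$} if $E$ is not invariant by the strict transform of $\mathcal F_\omega$. The following translation is well known.

\begin{lemma}\label{dic}
The form $\omega$ is dicritical at $E$ if and only if $p=0$ in (\ref{initial}).
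\end{lemma}
\begin{proof}
Near a generic point $(0,u_0)$ the map $\pi^{-1}\circ\Phi$ is holomorphic and sends $\{t=0\}$ biholomorphically onto an open subset of $E$. In local coordinates $(s,z)$ with $E=\{s=0\}$, it is given by $s=t^m\cdot(\mbox{unit})$ and $z=z(t,u)$, with $m\geq1$ and $z_u(0,u_0)\neq0$. The pull-backs of $ds/s$ and $dz$ therefore begin with $m\dlt+(\cdots)du$ and $z_u(0,u)du$. Write $\pi^*\omega=s^k(A_1\,ds/s+B_1\,dz)$, where $A_1,B_1$ are holomorphic and not both divisible by $s$. Then $E$ is not invariant if and only if $A_1|_E=0$, and this is equivalent to $p=0$.
\end{proof}

Finally, we set
$$\Lambda_E=\Big\{\ell;\ \ini(\eta)=t^\ell\dlt\ \mbox{ for some }\eta\in\Omega^1\Big\}\subseteq e\ZZ_{>0},$$
$$W=\{Adx+Bdy;\ A,B\in\CC\{x\}[y],\ \deg_yA<N,\ \deg_yB<N\}.$$
By Weierstrass division, $\Omega^1=W\oplus G\,\Omega^1$. The elements of $G\,\Omega^1$ have order greater than $v$, so a form of order at most $v$ has the same initial form as its component in $W$.

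\section{The dicritical foliations at a divisor}

We fix a divisor $E$ and begin by constructing the $1$-forms that appear in the statements. The lemmas we quote are proved in Section \ref{technical}, independently of the results of Sections 3 and 4.

By Lemma \ref{functions}, we have $S\setminus\{0\}\subseteq\Lambda_E$ and $S+\Lambda_E\subseteq\Lambda_E$. So $\Lambda_E$ meets each of the $N$ classes of $e\ZZ$ modulo $n$. Let $\ell_1,\ldots,\ell_N$ be its least elements in these classes. They include the {\bf minimal generators} of $\Lambda_E$, that is, the elements of $\Lambda_E$ outside $\Lambda_E+(S\setminus\{0\})$. Since $\ell_r-n\notin S\setminus\{0\}$, we have
\begin{equation}\label{bound}
\ell_r\leq\max\{v-\beta,\,n\}\leq v .
\end{equation}
We can therefore choose
\begin{equation}\label{eta}
\eta_r\in W\qquad\mbox{with}\qquad\ini(\eta_r)=t^{\ell_r}\dlt .
\end{equation}

For $h\in\KK$ consider the trace
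\begin{equation}\label{theta}
\theta[h]=G\sum_{\zeta\in U_N}h_\zeta\,\frac{d(y-\phi_\zeta)}{y-\phi_\zeta}.
\end{equation}
By Lemma \ref{forms}, for $a\in e\ZZ_{\geq0}$ the form $\theta[t^a]$ lies in $W$ and has initial form $\varepsilon t^{v+a}(du+\sigma_au\dlt)$. Consequently
\begin{equation}\label{Theta}
\Theta_r:=\theta[t^{\ell_r}]-\sigma_{\ell_r}G\,\eta_r\qquad\mbox{satisfies}\qquad\ini(\Theta_r)=\varepsilon\,t^{\ell_r+v}du,
\end{equation}
and $\Theta_r$ is dicritical at $E$. Lemma \ref{basis} completes $\eta_1,\ldots,\eta_N$ to a $\CC\{x\}$-basis of $W$ by forms $\xi_1,\ldots,\xi_N$ such that
\begin{equation}\label{xi}
\ini(\xi_r)=t^{v+n-\ell_r}\Big(du+(\sigma_{\ell_r}u+\kappa_r)\dlt\Big),\qquad\kappa_r\in\CC.
\end{equation}
It is essential for what follows that $\sigma_{\ell_r}>0$ (Lemma \ref{positive}).

Our first theorem provides an expansion adapted to $E$. It takes the place of Azevedo's decomposition, which motivates the family studied in \cite{CHH}. For $H\in\CC\{x,z\}$, let $\wt(H)$ be the weighted order in which $x$ has weight $n$ and $z$ has weight $v$, with $\wt(0)=\infty$.

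\begin{theorem}\label{expansion}
Every $\omega\in\Omega^1$ can be written in a unique way as
\begin{equation}\label{exp}
\omega=\sum_{r=1}^NH_r(x,G)\,\Theta_r+\sum_{r=1}^NK_r(x,G)\,\xi_r+\sum_{r=1}^NL_r(x)\,\eta_r,
\end{equation}
with $H_r,K_r\in\CC\{x,z\}$ and $L_r\in\CC\{x\}$. Put
$$\delta=\min_r\{\wt(H_r)+\ell_r+v\},\qquad \delta'=\min_r\{\wt(K_r)+v+n-\ell_r,\ \wt(L_r)+\ell_r\}.$$
Then $\nu_E(\omega)=\min\{\delta,\delta'\}$, and $\omega\neq0$ is dicritical at $E$ if and only if $\delta<\delta'$.
\end{theorem}
\begin{proof}
Let $R=\CC\{x,z\}$ act on $\Omega^1$ through $z\mapsto G$. Weierstrass division by $G(x,y)-z$ shows that $1,y,\ldots,y^{N-1}$ generate $\OO$ over $R$. Hence $\Omega^1$ is generated over $R$ by $W$, and so by the $\eta_r$ and the $\xi_r$. The quotient $\mathcal Q=\Omega^1/\sum_r(R\,\Theta_r+R\,\xi_r)$ is then generated by the $\eta_r$. Since $\theta[t^{\ell_r}]\in W$ and $\sigma_{\ell_r}\neq0$, formula (\ref{Theta}) gives relations
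$$z\,\eta_r=\sum_sm_{rs}(x)\,\eta_s\quad\mbox{in }\mathcal Q,\qquad m_{rs}\in\CC\{x\}.$$
Thus $\mathcal Q$ is annihilated by $\det(zI-(m_{rs}))$, which is monic in $z$. Dividing by it, we write any element of $\mathcal Q$ as a combination of the $\eta_r$ with coefficients in $\CC\{x\}[z]$. The relations then reduce these coefficients to $\CC\{x\}$. This proves that (\ref{exp}) exists.

Expand the coefficients in (\ref{exp}) into monomials. Up to nonzero constants, the initial forms of the resulting terms are
$$\begin{array}{lll}
\mbox{(I)}& x^iG^k\Theta_r: & t^{ni+kv+\ell_r+v}\,u^k\,du,\\[2mm]
\mbox{(II)}& x^iG^k\xi_r: & t^{ni+kv+v+n-\ell_r}\,u^k\big(du+(\sigma_{\ell_r}u+\kappa_r)\dlt\big),\\[2mm]
\mbox{(III)}& x^i\eta_r: & t^{ni+\ell_r}\,\dlt .
\end{array}$$
Fix an order $w$. Only finitely many terms have this order. As the $\ell_r$ are distinct modulo $n$, there is at most one of type (III) and, for each $k$, at most one of each of the types (I) and (II). The coefficient of $t^w\dlt$ has degree $k+1$ in $u$ for type (II), and degree $0$ for type (III). These degrees are pairwise distinct. So a linear combination of the initial forms of order $w$ has $p=0$ if and only if it involves only type (I). The initial forms of type (I) are linearly independent, and hence so are all of them together.

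It follows that the terms of lowest order in (\ref{exp}) cannot cancel. This gives the formula for $\nu_E(\omega)$, and with it the uniqueness. It also follows that $p=0$ if and only if all the terms of lowest order are of type (I), that is, $\delta<\delta'$. We conclude by Lemma \ref{dic}.
\end{proof}

We call a nonzero $q\in\CC[u]$ {\bf admissible} if $e$ divides $(k-k')v$ for any two exponents $k,k'$ occurring in $q$. For $E=T_j$ this says that the exponents of $q$ are congruent modulo $n_j$.

\begin{theorem}\label{classification}
Let $E$ be any divisor.
\begin{enumerate}
\item[(a)] A nonzero $\omega\in\Omega^1$ is dicritical at $E$ if and only if there are a minimal generator $\ell_r$ of $\Lambda_E$, a function $H\in\OO$ and a form $\rho\in\Omega^1$ such that
$$\omega=H\Theta_r+\rho\qquad\mbox{and}\qquad\nu_E(H)+\ell_r+v<\nu_E(\rho).$$
\item[(b)] The initial forms of the $1$-forms dicritical at $E$ are exactly
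$$t^{\ell+(k+1)v}\,q(u)\,du,\qquad \ell\in\Lambda_E,\quad q\mbox{ admissible of degree }k\geq0 .$$
Each of them comes from a form with coprime coefficients. In particular, the set of orders of the foliations dicritical at $E$ is $\Lambda_E+v\ZZ_{>0}$.
\item[(c)] Any family of dicritical forms whose multiples give all these initial forms contains a form of order $\ell+v$ for each minimal generator $\ell$ of $\Lambda_E$. So the family in (a) is as small as possible.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\omega$ be dicritical, with $\ini(\omega)=t^wq(u)du$ and $k=\deg q$. By (\ref{sym}), $q$ is admissible. By the previous proof, $\ini(\omega)$ is a combination of initial forms of type (I). The one containing $u^k$ shows that $w-(k+1)v\in\Lambda_E$.

Conversely, take $\ell\in\Lambda_E$ and $q$ admissible of degree $k$. Write $\ell=\ell_r+s$, with $\ell_r$ a minimal generator and $s\in S$. By Lemma \ref{functions} there is $H\in\OO$ with $\ini(H)=\varepsilon^{-1}t^{s+kv}q(u)$, and then $\ini(H\Theta_r)=t^{\ell+(k+1)v}q(u)du$. This establishes the list in (b). It also gives the necessity in (a), with $\rho=\omega-H\Theta_r$. The sufficiency follows from (\ref{Theta}) and Lemma \ref{dic}.

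If $Adx+Bdy$ is dicritical, then $B\neq0$. Choose a linear function $X$ not dividing $B$. For large $m$, adding $cX^mdx$ does not change the initial form. Each irreducible factor of $B$ divides $A+cX^m$ for at most one $c\in\CC$, so for general $c$ the new coefficients are coprime. This completes (b).

For (c), let $\ell$ be a minimal generator and suppose that $\ell+v=\nu_E(H\Theta)$ with $\Theta$ dicritical. By (b), $\nu_E(\Theta)=\ell'+k'v$ with $\ell'\in\Lambda_E$ and $k'\geq1$. As $\ell\leq v$ and $\ell'>0$, we get $k'=1$ and $\nu_E(H)=\ell-\ell'<v$. Then $H$ has the same order as its remainder modulo $G$, and this order lies in $S$ by Lemma \ref{functions}. The minimality of $\ell$ forces $\ell'=\ell$.
\end{proof}

At a triple point, all these data can be read on the branch.

\begin{theorem}\label{triple}
For $1\leq j\leq g$ we have
$$\Lambda_{T_j}=\Lambda_F\cap e_{j-1}\ZZ,$$
and in (\ref{Theta}) one may take for $\eta_r$ any form in $W$ with $\varphi^*\eta_r=(t^{\ell_r}+\cdots)\dlt$. In particular, the set of orders of the foliations dicritical at $T_j$ is $(\Lambda_F\cap e_{j-1}\ZZ)+v_j\ZZ_{>0}$.
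\end{theorem}
\begin{proof}
By (\ref{arc}), we have $\Lambda_{T_j}\subseteq\Lambda_F$, and $\nu_{T_j}(\omega)\leq\nu(\omega)$ for every $\omega$. The multiples of $e=e_{j-1}$ that are at least $v_j$ belong to $S_j\setminus\{0\}\subseteq\Lambda_{T_j}$. It remains to consider forms with $\nu(\omega)<v_j$.

Such a form has order $w<v_j$, so its initial form is that of an element of $W$. By Lemma \ref{forms},
$$\ini(\omega)=t^w\Big(\gamma\big(du+\sigma_{w-v_j}u\dlt\big)+\gamma'\dlt\Big),$$
where $\gamma\neq0$ requires $e\mid w-v_j$ and $\gamma'\neq0$ requires $e\mid w$. Since $e\nmid v_j$, exactly one of $\gamma,\gamma'$ is nonzero. In both cases $p(c_{\beta_j})\neq0$, by Lemma \ref{positive}. Therefore
\begin{equation}\label{equal}
\nu(\omega)<v_j\quad\Longrightarrow\quad\nu_{T_j}(\omega)=\nu(\omega).
\end{equation}
If in addition $e$ divides $\nu(\omega)$, then $\gamma=0$, and $\ini(\omega)=\gamma't^w\dlt$ is the leading term of $\varphi^*\omega$. This proves the equality of the two sets. It also proves the assertion on $\eta_r$, because $\ell_r<v_j$ by (\ref{bound}).
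\end{proof}

The forms (\ref{wij}) correspond to the elements $v_0,\ldots,v_{j-1}$ of $\Lambda_{T_j}$. Indeed, for $i<j$ we have $\deg_yF_i<N$. By Lemma \ref{functions} the initial form of $F_i$ does not involve $u$, so it is the leading term $\varepsilon_it^{v_i}$ of $\varphi^*F_i$. Together with $\ini(F_j)=\varepsilon ut^{v_j}$, this gives
\begin{equation}\label{inwij}
\ini(\omega_{ij})=v_i\varepsilon_i\varepsilon\,t^{v_i+v_j}du\qquad\mbox{at }T_j .
\end{equation}

\begin{corollary}\label{old}
For arbitrary $H_1\in\OO\setminus\{0\}$ and $H_2\in\langle x,y\rangle$, the form $H_1\omega_{ij}+dH_2$ is dicritical at $T_j$ if and only if $\nu_{T_j}(H_1)+v_i+v_j<\nu_{T_j}(H_2)$.
\end{corollary}
\begin{proof}
If $\ini(H_2)=t^wh(u)$, then $w>0$ and $\ini(dH_2)=t^w(wh\dlt+h'du)$ has $p\neq0$. The claim follows from (\ref{inwij}) and Lemma \ref{dic}, as does the case $H_2=0$.
\end{proof}

\begin{remark}\rm
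Suppose that $H\neq0$ has degree less than $v_0/e_j$ in $y$. Then $H=\sum_{k<n_j}A_kF_j^k$ with $\deg_yA_k<N$, and the nonzero summands have distinct orders modulo $e_{j-1}$. So $\ini(H)$ is a monomial and $\nu_{T_j}(H)=I(F,H)$. Corollary \ref{old} thus contains the criterion of \cite{CHH}. Without the bounds on the degrees, $\nu_{T_j}$ cannot be replaced by $I(F,\cdot)$: take $H_2=F$ and $H_1=x^m$ with $m$ large.
\end{remark}

The separatrices of any dicritical form are obtained from an ordinary Cauchy problem.

\begin{proposition}\label{separatrices}
Let $\ini(\omega)=t^wq(u)du$. There are $s_1,s_2,\ldots\in\CC[u,1/q]$ such that, whenever $q(u_0)\neq0$, the series
$$\psi_{u_0}(t)=\Big(t^n,\ \phi(t)+u_0t^\beta+\sum_{i\geq1}s_i(u_0)t^{\beta+i}\Big)$$
converges and parameterizes a separatrix of $\mathcal F_\omega$. It is the only arc $\Phi(t,u(t))$ with $u(0)=u_0$ on which $\omega$ vanishes.
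\end{proposition}
\begin{proof}
By (\ref{arc}), we have to solve $u'=Z(t,u)$, where $Z=-P/(tQ)$. Since $t^{w+1}$ divides $P$, the function $Z$ is holomorphic near $(0,u_0)$. Cauchy's theorem gives a unique solution with $u(0)=u_0$. The coefficients of $Z$, as a series in $t$, lie in $\CC[u,1/q]$. This ring is stable under $d/du$, so it contains the Taylor coefficients of the solution, regarded as functions of $u_0$. Finally, $Q$ does not vanish identically on the solution, so the arc is not contained in the zero set of a common factor of the coefficients of $\omega$.
\end{proof}

\begin{example}\label{example}\rm
Let $\varphi(t)=(t^6,t^{14}+t^{16}+t^{17})$ and $E=T_2$. Here
$$\Gamma_F=\langle6,14,45\rangle,\qquad F_2=y^3-3x^5y-x^7-x^8,\qquad e=2,\qquad N=3 .$$
The form $\eta=\frac16(3x\,dy-7y\,dx)$ satisfies $\varphi^*\eta=(t^{22}+\frac32t^{23})\dlt$, and the elements of $\Lambda_F$ below $20$ are $6,12,14,18$. So the $\ell_r$ are $6,14,22$, and all three are minimal generators. The first two are accounted for by $\omega_{02}$ and $\omega_{12}$. For the third, $\sigma_{22}=17-14=3$, and (\ref{Theta}) becomes
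$$\Theta=x^5\big(3x(y+x^3)\,dy-(7y^2+8x^3y+x^5)\,dx\big)-\tfrac12F_2\,(3x\,dy-7y\,dx).$$
The two summands have initial forms $3t^{67}(du+3u\dlt)$ and $-9ut^{67}\dlt$. Hence $\ini(\Theta)=3t^{67}du$, and $\Theta$ is dicritical at $T_2$, of order $67\notin\Gamma_F$. Up to terms of higher order, every form dicritical at $T_2$ is a multiple of $\omega_{02}$, $\omega_{12}$ or $\Theta$.
\end{example}

\section{Analytic invariants and dicritical foliations}

Theorem \ref{triple} expresses $\Lambda_E$ by differential values when $E$ is a triple point. The next result does so for every divisor.

\begin{proposition}\label{intersection}
We have $\Lambda_E=\bigcap_\psi\Lambda_\psi$, where $\psi$ runs over the arcs $(t^n,\phi+\chi)$ with $\chi\in\CC\{t^e\}$ and $\ord_t\chi\geq\beta$.
\end{proposition}
\begin{proof}
By (\ref{arc}), $\Lambda_E\subseteq\Lambda_\psi\subseteq e\ZZ$ for each such arc. Let $\ell\in e\ZZ\setminus\Lambda_E$. Then $\ell=\ell_r-(i+1)n$ for some $r$ and some $i\geq0$, and $\xi=x^i\xi_r$ has order $v-\ell$. By (\ref{arc}) and (\ref{xi}), the form $\xi$ vanishes on $\Phi(t,u(t))$ if and only if
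$$tu'=-\sigma_{\ell_r}u-\kappa_r+tZ(t,u),$$
for a certain $Z$ holomorphic near $\{0\}\times\CC$. A holomorphic solution must have $u(0)=-\kappa_r/\sigma_{\ell_r}$. By the Briot--Bouquet theorem \cite[Section 11.1]{Hille}, there is exactly one such solution, because the coefficient $-\sigma_{\ell_r}$ of $u$ is not a positive integer. For $\alpha\in U_e$, the function $\alpha^\beta u(\alpha t)$ is also a solution. Hence $\chi=t^\beta u(t)$ lies in $\CC\{t^e\}$.

Let $\psi=(t^n,\phi+\chi)$ and $\xi=A_1dx+B_1dy$, so that $\ord_t\psi^*B_1=v-\ell-\beta$. Suppose that $\eta=Adx+Bdy$ has value $\ell$ on $\psi$. From $(AB_1-A_1B)dx=B_1\eta-B\xi$ we get $\ord_t\psi^*(AB_1-A_1B)=v-\beta-n=f$. But $\psi$ covers $e$ times a branch with the same characteristic exponents as $\mathcal C_G$, so the orders of functions on $\psi$ lie in $S$. Since $f\notin S$, we conclude that $\ell\notin\Lambda_\psi$.
\end{proof}

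The orders in (\ref{xi}) give a symmetry of $\Lambda_F$. It should be compared with \cite[Proposition 5.1]{AH}, where the values below $v_j$ are described by means of a semiroot.

\begin{corollary}\label{duality}
For $1\leq j\leq g$,
$$\{m\in\Lambda_F;\ m<v_j,\ e_{j-1}\nmid m\}=\{v_j-\ell;\ \ell\in e_{j-1}\ZZ_{>0}\setminus\Lambda_F\}.$$
\end{corollary}
\begin{proof}
By Theorem \ref{triple}, the right-hand side consists of those orders $v_j+(i+1)n-\ell_r$ of the forms $x^i\xi_r$ that are less than $v_j$. They are not divisible by $e_{j-1}$, so $\kappa_r=0$ by (\ref{sym}), and they belong to $\Lambda_F$ by (\ref{arc}). Conversely, by (\ref{equal}), an element $m$ of the left-hand side is the order at $T_j$ of a $1$-form. By Theorem \ref{expansion} it is the order of a term of type (I), (II) or (III). The conditions $m<v_j$ and $e_{j-1}\nmid m$ leave only the terms $x^i\xi_r$.
\end{proof}

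Next we extend \cite[Theorem 4.4]{CHH} to forms of any shape. Recall that the contact $c(\cdot,\cdot)$ of two branches is the largest order in $x$ of a difference between their Puiseux roots.

\begin{proposition}\label{contact}
Let $\omega$ be dicritical at $T_j$, with $\ini(\omega)=t^wq(u)du$, $q(c_{\beta_j})\neq0$ and $\nu(\omega)<\infty$. Let $\mathcal C_\star$ be the separatrix given by Proposition \ref{separatrices} for $u_0=c_{\beta_j}$. Then
$$c(\mathcal C_F,\mathcal C_\star)=\frac{\nu(\omega)-\nu_{T_j}(\omega)+\beta_j}{v_0}.$$
\end{proposition}
\begin{proof}
Write $\varphi=\Phi(t,u(t))$, let $\psi_\star=\Phi(t,u_\star(t))$ parameterize $\mathcal C_\star$, and put $m=\ord_t(u-u_\star)\geq1$. With $Z=-P/(tQ)$ we have
$$\varphi^*\omega=Q(t,u)\Big((u-u_\star)'-\big(Z(t,u)-Z(t,u_\star)\big)\Big)dt .$$
The two factors have orders $w$ and $m-1$, so $\nu(\omega)=w+m$. If a conjugate $\psi_\star(\alpha t)$, $\alpha\in U_{v_0}$, agrees with $\varphi$ up to and including order $\beta_j$, then it equals $\psi_\star$, by the uniqueness in Proposition \ref{separatrices}. So the contact is $(\beta_j+m)/v_0$.
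\end{proof}

We can now say which foliations the forms $\omega_{ij}$ always describe. Part (b) below applies to every $1$-form. For the members of suitably constructed bases, see \cite{CCS,CHH} when $g=1$ and \cite{FR} in general.

\begin{theorem}\label{first}
Let $0\neq\omega\in\Omega^1$.
\begin{enumerate}
\item[(a)] If $\omega$ is dicritical at $T_j$ and at none of $T_1,\ldots,T_{j-1}$, then $\omega=H\omega_{ij}+\rho$ for some $i<j$, $H\in\OO$ and $\rho\in\Omega^1$ with $\nu_{T_j}(H)+v_i+v_j<\nu_{T_j}(\rho)$.
\item[(b)] If $\nu(\omega)\in\Lambda_F\setminus\Gamma_F$, then $\omega$ is dicritical at one of $T_1,\ldots,T_g$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Theorem \ref{classification}, the initial form at $T_j$ is $t^{\ell+(k+1)v_j}q(u)du$, with $q$ admissible of degree $k$ and $\ell>0$. Lemma \ref{walk} gives $\ell\in S_j$. Thus $\ell=v_i+s$ with $i<j$ and $s\in S_j$. By Lemma \ref{functions} and (\ref{inwij}), some $H\omega_{ij}$ has the same initial form as $\omega$.

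(b) This is the last assertion of Lemma \ref{walk}.
\end{proof}

For instance, the form $\Theta$ of Example \ref{example} must be dicritical at $T_1$ as well. Indeed, its initial form there is that of $-\frac12F_2(3x\,dy-7y\,dx)$.

\subsection{The role of the Zariski invariant}

For $g\geq2$, the Zariski invariant of $\mathcal C_F$ is $\lambda=\min(\Lambda_F\setminus\Gamma_F)-v_0$. It decides whether forms other than the $\omega_{ij}$ are needed at $T_2$. From $T_3$ on, they always are.

\begin{proposition}\label{zariski}
For $1\leq j\leq g$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every $\omega$ dicritical at $T_j$ equals $\sum_{i<j}H_i\omega_{ij}+\rho$ with $H_i\in\OO$ and $\nu_{T_j}(\rho)>\nu_{T_j}(\omega)$.
\item[(ii)] $\Lambda_F\cap e_{j-1}\ZZ\subseteq S_j$.
\item[(iii)] Either $j=1$, or $j=2$ and $\lambda=\beta_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
If (ii) holds, the number $\ell$ in the proof of Theorem \ref{first}(a) lies in $S_j$ for every dicritical form, and (i) follows as there. Assume (i), and let $\ell\in\Lambda_F\cap e_{j-1}\ZZ$. By Theorems \ref{classification} and \ref{triple}, some $\sum H_i\omega_{ij}=Adx+Bdy$ has initial form $t^{\ell+v_j}du$. Setting $u=0$ in $Q$ gives $\ord_t\overline B=\ell+v_j-\beta_j$. On the other hand, $B\equiv(\sum v_iH_iF_i)(F_j)_y$ modulo $F_j$. So $\ell$ is the order of $\overline{\sum v_iH_iF_i}$, and it lies in $S_j$.

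It remains to compare (ii) and (iii). For $j=1$, (ii) is obvious. Let $j\geq3$. Since $e_1<v_0=\min\Lambda_F$, Corollary \ref{duality} gives $v_2-e_1\in\Lambda_F$. This number is divisible by $e_2$, hence by $e_{j-1}$. It is smaller than $v_2$ and not divisible by $e_1$, so it is not in $\Gamma_F$. Thus (ii) fails.

Let $j=2$, so that $f=v_2-\beta_2-v_0=(n_1-1)v_1-v_0>0$. If (ii) holds, then by Corollary \ref{duality} the elements of $\Lambda_F\setminus\Gamma_F$ below $v_2$ are the $v_2-\ell$ with $\ell\in e_1\ZZ_{>0}\setminus S_2$. The least of them is $v_2-f=v_0+\beta_2$, so $\lambda=\beta_2$. Conversely, if $\lambda=\beta_2$, then $v_2-f\in\Lambda_F$, and Corollary \ref{duality} gives $f\notin\Lambda_F$. An element $\ell\in\Lambda_F\cap e_1\ZZ$ outside $S_2$ would have $f-\ell\in S_2$ by (\ref{frob}), and then $f\in\Lambda_F$. So (ii) holds.
\end{proof}

\section{Technical lemmas}\label{technical}

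We keep the notations of Section 2. Orders and initial forms extend in the obvious way to $\KK[y]$ and to $1$-forms with coefficients in $\KK[y]$. Put
$$\Pi_\zeta=\frac{G}{y-\phi_\zeta}\in\KK[y],\qquad Y_\zeta=\Phi^*(y-\phi_\zeta)=\phi-\phi_\zeta+ut^\beta .$$
Then $Y_1=ut^\beta$. For $\zeta\neq1$ we have $Y_\zeta=t^{b(\zeta)}(\varepsilon_\zeta+O(t))$, where $\varepsilon_\zeta\in\CC^*$ and $O(t)$ stands for an element of $t\,\CC[u][[t]]$. If $H\in\CC\{x\}[x^{-1}][y]$ has degree less than $N$ in $y$, Lagrange's formula reads
\begin{equation}\label{lagrange}
H=\sum_{\zeta\in U_N}\big(\overline H/\overline{G_y}\big)_\zeta\,\Pi_\zeta .
\end{equation}

\begin{lemma}\label{functions}
\begin{enumerate}
\item[(a)] If $0\neq H\in\CC\{x\}[x^{-1}][y]$ and $\deg_yH<N$, then $\ini(H)$ is the leading term of $\overline H$.
\item[(b)] If $s\in S$ and $q$ is admissible of degree $k$, then $t^{s+kv}q(u)=\ini(H)$ for some $H\in\OO$.
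\item[(c)] $S\setminus\{0\}\subseteq\Lambda_E$ and $S+\Lambda_E\subseteq\Lambda_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the coefficients in (\ref{lagrange}) have the same order. We have $\ini(\Pi_1)=\varepsilon t^{v-\beta}$, which is the leading term of $\overline{G_y}$. For $\zeta\neq1$, the order of $\Pi_\zeta$ is $v-b(\zeta)>v-\beta$. This proves (a).

By (a) and division by $G$, for each $s\in S$ there is $A_s\in\OO$ with $\ini(A_s)=t^s$. If $u^{k'}$ occurs in $q$, then $(k-k')v$ is a multiple of $e$ which is zero or greater than $f$, so it lies in $S$. The function $A_{s+(k-k')v}(G/\varepsilon)^{k'}$ has initial form $t^{s+kv}u^{k'}$, and a linear combination of these functions gives (b). For (c), note that $\ini(dA_s)=st^s\dlt$ if $s>0$, and that $\ini(A_s\eta)=t^s\ini(\eta)$.
\end{proof}

\begin{lemma}\label{positive}
For every $a\in e\ZZ$, the number $\sigma_a$ is a positive integer, and $\sigma_{a+n}=\sigma_{-a}=\sigma_a$.
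\end{lemma}
\begin{proof}
For $1\leq m\leq\beta$, the set $V_m=\{\zeta;\ b(\zeta)\geq m\}$ is the stabilizer of $\phi$ modulo $t^m$, so it is a subgroup of $U_N$. We have
$$\sigma_a=\sum_{m=1}^\beta\ \sum_{\zeta\in V_m}\zeta^{a/e}.$$
Each inner sum is $|V_m|$ or $0$, according to whether the character $\zeta\mapsto\zeta^{a/e}$ is trivial on $V_m$ or not. Since $V_\beta=\{1\}$, the last one is $1$. The assertions follow.
\end{proof}

For $\omega=Adx+Bdy$ we write $P_0=P(t,0)\in\KK$ and $Q_0=Q(t,0)=t^\beta\overline B$. These two series determine the initial form of an element of $W$.

\begin{lemma}\label{forms}
\begin{enumerate}
\item[(a)] If $h=t^a+\cdots\in\KK$, then $\ini(\theta[h])=\varepsilon t^{v+a}(du+\sigma_au\dlt)$. If $a\geq0$, then $\theta[h]\in W$.
\item[(b)] Let $0\neq\omega\in W$ and $w=\min\{\ord_tP_0,\ord_tQ_0\}$. Let $\gamma$ and $\gamma'$ be the coefficients of $t^w$ in $Q_0$ and in $P_0$. Then
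$$\ini(\omega)=t^w\Big(\gamma\big(du+\sigma_{w-v}u\dlt\big)+\gamma'\dlt\Big).$$
The first summand is absent unless $e\mid w-v$, and the second is absent unless $e\mid w$.
\item[(c)] If $\omega\in W$ and $\nu_E(\omega)\geq v+n$, then $\omega\in xW$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\Phi^*G=ut^v(\varepsilon+O(t))$ and $h_\zeta=\zeta^{a/e}t^a+\cdots$. Moreover,
$$\frac{dY_1}{Y_1}=\frac{du}u+\beta\dlt,\qquad \frac{dY_\zeta}{Y_\zeta}=(b(\zeta)+O(t))\dlt+O(t)\,du\quad(\zeta\neq1).$$
Substitution in (\ref{theta}) gives the initial form. Next, $\theta[h]=\sum_\zeta h_\zeta\Pi_\zeta\,(dy-(d\phi/dx)_\zeta\,dx)$. Its coefficients have degree less than $N$ in $y$ and are invariant under $U_N$, so they lie in $\CC\{x\}[x^{-1}][y]$. Since $\ord_t\phi\geq n$, the series $d\phi/dx$ has no pole. So $\theta[h]$ has no pole if $a\geq0$.

(b) Put $h=\overline B/\overline{G_y}$. By (\ref{lagrange}), the coefficient of $dy$ in $\theta[h]$ is $B$. Hence
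$$\omega=\theta[h]+A_1dx,\qquad A_1\in\CC\{x\}[x^{-1}][y],\quad\deg_yA_1<N .$$
The form $\theta[h]$ vanishes on the arc $(t^n,\phi)$, so $nt^n\overline{A_1}=P_0$. If $P_0\neq0$, Lemma \ref{functions}(a) shows that $\ini(A_1dx)$ is the leading term of $P_0$ times $\dlt$. If $Q_0$ has leading term $ct^m$, then $h=c\,\varepsilon^{-1}t^{m-v}+\cdots$, and (a) gives $\ini(\theta[h])=ct^m(du+\sigma_{m-v}u\dlt)$. These two initial forms cannot cancel, and (b) follows.

(c) In this case $\ord_th\geq w-v\geq n$ and $\ord_t(\overline{A_1}/\overline{G_y})\geq w-n-v+\beta\geq n$. By (a) and (\ref{lagrange}), both $\theta[h]$ and $A_1dx$ lie in $xW$.
\end{proof}

\begin{lemma}\label{basis}
Let $\eta_1,\ldots,\eta_N$ be as in (\ref{eta}). There are $\xi_1,\ldots,\xi_N\in W$ satisfying (\ref{xi}) such that the $\eta_r$ and the $\xi_r$ form a basis of $W$ over $\CC\{x\}$.
\end{lemma}
\begin{proof}
Let $\Delta\subseteq e\ZZ$ be the set of those $a$ for which some element of $W$ has order $v+a$ and has $\gamma\neq0$ in Lemma \ref{forms}(b). This set is bounded below and stable under adding $n$. It contains $e\ZZ_{\geq0}$, by Lemma \ref{forms}(a). Let $a_r$ be its least element congruent to $-\ell_r$ modulo $n$, and choose $\xi_r\in W$ of order $v+a_r$ with $\gamma=1$.

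Let $\omega\in W$ have order $w$. If $\gamma\neq0$, we subtract the form $\gamma x^i\xi_r$ of order $w$. What remains either has higher order, or has initial form $ct^w\dlt$. In the latter case $w\in\Lambda_E$, and we raise the order by subtracting some $cx^{i'}\eta_{r'}$. After finitely many steps we reach $xW$, by Lemma \ref{forms}(c). By Nakayama's lemma the $2N$ forms generate $W$. As $W$ is free of rank $2N$, they are a basis.

By Lemmas \ref{positive} and \ref{forms}(b), it only remains to prove that $\ell_r+a_r=n$. This number is a multiple of $n$. Suppose that it equals $-in$ with $i\geq0$, and write $x^i\eta_r\wedge\xi_r=H\,dx\wedge dy$ with $H\in\OO$. We have
$$\Phi^*(x^i\eta_r\wedge\xi_r)=t^v(1+O(t))\dlt\wedge du,\qquad\Phi^*(dx\wedge dy)=nt^{n+\beta}\dlt\wedge du .$$
Setting $u=0$ gives $\ord_t\overline H=f$, which is impossible since $f\notin S$. Hence $\ell_r+a_r\geq n$ for every $r$.

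Now consider the $\CC\{x\}$-linear map
$$W\longrightarrow\CC\{t\}^{2N},\qquad\omega\longmapsto\Big(\big(t^\beta\,\overline B_\zeta\big)_{\zeta\in U_N},\ \big((P_0)_\zeta\big)_{\zeta\in U_N}\Big).$$
The order of the determinant of the images of a basis does not depend on the basis. For the basis $y^kdx,\ y^kdy$ $(0\leq k<N)$ the matrix is block triangular, with two Vandermonde blocks. Its determinant is
$$\pm(nt^{n+\beta})^N\prod_{\zeta\neq\zeta'}(\phi_\zeta-\phi_{\zeta'}),$$
which has order $N(n+\beta)+N(v-\beta)=N(n+v)$. For the new basis, divide the image of $\eta_r$ by $t^{\ell_r}$ and that of $\xi_r$ by $t^{v+a_r}$, and then put $t=0$. We obtain the rows
$$\Big(0,\ \big(\zeta^{\ell_r/e}\big)_\zeta\Big)\qquad\mbox{and}\qquad\Big(\big(\zeta^{(v+a_r-\beta)/e}\big)_\zeta,\ *\Big).$$
In each of the two displayed blocks the exponents run over all the classes modulo $N$, so both blocks are invertible. The determinant therefore has order $\sum_r(\ell_r+v+a_r)$. Thus $\sum_r(\ell_r+a_r)=Nn$, and every summand equals $n$.
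\end{proof}

The last lemma follows a $1$-form from one triple point to the next. For $0\neq\omega\in\Omega^1$, let $t^{w_j}(p_j\dlt+q_jdu)$ be its initial form at $T_j$, and put
$$k_j=\max\{\deg p_j,\ \deg(uq_j)\},\qquad d_j=w_j-k_jv_j,$$
with $\deg0=-\infty$. By (\ref{sym}), $d_j$ is a multiple of $e_{j-1}$. If $\omega$ is dicritical at $T_j$, then $d_j$ is the number $\ell$ of Theorem \ref{classification}(b).

\begin{lemma}\label{walk}
If $\omega$ is dicritical at none of $T_1,\ldots,T_{j-1}$, then $d_j\in S_j$. If it is dicritical at none of $T_1,\ldots,T_g$, then $\nu(\omega)\in\Gamma_F\cup\{\infty\}$.
\end{lemma}
\begin{proof}
Let $\Phi_j$ be the map (\ref{Phi}) for $T_j$, and put $S_{g+1}=\Gamma_F$. The largest multiple of $e_j$ outside $S_{j+1}$ is $n_jv_j-\beta_j-v_0$. So $S_{j+1}$ contains every multiple of $e_j$ that is at least $n_jv_j$.

Since $\Phi_1=(t^{v_0},ut^{v_1})$, all the monomials of $P$ and $uQ$ at $T_1$ have the form $t^{iv_0+kv_1}u^k$ with $i\geq0$. Hence $d_1\in S_1$.

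Assume that $d_j\in S_j$ and $p_j\neq0$. Let $m\geq0$ be the multiplicity of $c_{\beta_j}$ as a root of $p_j$. By (\ref{sym}) the exponents of $p_j$ are congruent modulo $n_j$. So each $\alpha c_{\beta_j}$, $\alpha\in U_{n_j}$, has the same multiplicity, and $mn_j\leq k_j$. Consequently
$$s:=w_j-mn_jv_j=d_j+(k_j-mn_j)v_j\in S_{j+1}.$$

Suppose that $j=g$. By (\ref{arc}), $\nu(\omega)=w_g=s$ if $m=0$, and $\nu(\omega)\geq w_g\geq n_gv_g$ if $m>0$. In both cases $\nu(\omega)\in\Gamma_F\cup\{\infty\}$.

Suppose that $j<g$, and put $\tau=\beta_{j+1}-\beta_j$. Then $\Phi_{j+1}(t,u)=\Phi_j(t,u_0(t)+ut^\tau)$ for a polynomial $u_0$ with $u_0(0)=c_{\beta_j}$. The pull-back of $\omega$ by $(t,z)\mapsto\Phi_j(t,u_0(t)+z)$ has the form
$$\sum_{i\geq w_j,\ k\geq0}t^iz^k\Big(p_{ik}\dlt+q_{ik}\frac{dz}z\Big),\qquad\mbox{with}\quad\sum_kp_{w_jk}z^k=p_j(c_{\beta_j}+z).$$
In particular $p_{w_jm}\neq0$. The substitution $z=ut^\tau$ turns the term of index $(i,k)$ into
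$$t^{i+k\tau}u^k\Big((p_{ik}+\tau q_{ik})\dlt+q_{ik}\frac{du}u\Big).$$
Nonzero terms remain nonzero, and different indices give different monomials. Therefore
$$w_{j+1}=i+k_{j+1}\tau\leq w_j+m\tau\qquad\mbox{for some }i\geq w_j .$$
It follows that $k_{j+1}\leq m$ and, by (\ref{vj}), that $d_{j+1}=i-k_{j+1}n_jv_j$. If $k_{j+1}=m$, then $i=w_j$ and $d_{j+1}=s$. Otherwise $d_{j+1}\geq s+n_jv_j$, and $d_{j+1}$ is a multiple of $e_j$. In both cases $d_{j+1}\in S_{j+1}$, which completes the induction.
\end{proof}

\end{document}
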